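\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rD}{\varrho_{\D}}
\newcommand{\ro}{\varrho_{\circ}}
\newcommand{\nrm}[2]{\big\| #1 \,\big|\, #2 \big\|}

\title{The Poisson equation on angular domains\\ with mixed weights: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Cioica-Licht, Schneider, and Weimar on
existence, uniqueness, and regularity for the Poisson equation in Sobolev spaces
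with mixed weights on angular domains. It rests on one integral bound for the
explicit Green function of a strip, combined with Schur's test and classical
interior regularity. The argument is the same for all integrability parameters
$1<p<\infty$ and covers the full range of weights.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the Poisson equation
\begin{equation}\label{eq:Poisson}
\Delta u=f\ \text{ on }\D,\qquad u=0\ \text{ on }\partial\D,
\end{equation}
on the angular domain
\[
\D:=\{re^{i\phi}:\ r>0,\ 0<\phi<\kappa\}\subset\C=\R^2,\qquad 0<\kappa<2\pi .
\]
Cioica-Licht, Schneider, and Weimar~\cite{CSW} study~\eqref{eq:Poisson} in
Sobolev spaces $H^\gamma_{p,\Theta,\theta}(\D)$ whose weights combine the
distance to the boundary with the distance to the vertex. These spaces
originate in the theory of stochastic PDEs~\cite{Cio20}. The main result,
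\cite[Theorem~4.1]{CSW}, consists of a lifting estimate for $1<p<\infty$ and an
existence and uniqueness statement for $p=2$. We give a short proof of both
parts, valid for all $1<p<\infty$; see Theorem~\ref{thm:main}.

Three lines of earlier work are closely related to ours.
\begin{itemize}
\item \emph{Transform methods and operator theory.}
In~\cite{CSW} the lifting estimate is reduced to the weighted theory on
$C^1$-domains of Kim and Krylov~\cite{KK}. Existence is obtained from
descriptions of the spaces through polar coordinates and the Mellin transform,
complex interpolation, and resolvent bounds of Lindemulder and
Veraar~\cite{LV}. Cioica-Licht, Lorist, and Werner~\cite{CLW} extend the
analysis to general $p$ and to cones in $\R^d$, as a by-product of their work
on the $H^\infty$-calculus, which uses operator-sum techniques. We therefore
claim no priority for the case $p\neq2$.

\item \emph{Localization and Hardy's inequality.}
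Krylov~\cite{Kry} treats the half space by first reducing all estimates to an
estimate for $u$ itself, which he then derives from Hardy's inequality.
Seo~\cite{Seo} carries this over to a large class of non-smooth domains, with
weights built from superharmonic functions. Our Lemma~\ref{lem:interior} is an
instance of this well-known reduction.

\item \emph{Green functions.}
The passage from a sector to a strip and the role of the exponents
$\pm n\pi/\kappa$ are basic to Kondratiev's theory~\cite{Kon}. Weighted
$L_p$-estimates on cones are classically derived from pointwise bounds for
Green functions, see Maz'ya and Plamenevskii~\cite{MP} and~\cite{MR}; for
mixed weights and the heat kernel see~\cite{Cio20}. Subtracting finitely many
harmonic terms from a kernel in order to reach further weights is also a
classical device, see, e.g., McOwen~\cite{McO}.
\end{itemize}

The simplification comes from the following observation. The Green function of
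a strip is positive, and its integral along the strip is the Green function of
an interval. The latter is at most the smaller of the distances of its two
arguments to the endpoints. After finitely many harmonic terms have been
subtracted, this bound persists in the presence of an exponential weight, and it
is all that Schur's test requires. The resulting integral operator inverts the
Laplacian from both sides, which gives existence and uniqueness. The lifting
estimate then follows on multiplying $u$ by a power of $|x|$. We need no
boundary regularity theory, Mellin transform, resolvent bounds, or
interpolation, and no result from~\cite{CSW}. The only non-elementary tool is
the Calder\'on--Zygmund inequality, which is applied on discs inside $\D$.

Section~\ref{sec:prelim} introduces the spaces and contains the two standard
reductions, to order zero and to a strip. The Green function is estimated in
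Section~\ref{sec:Green}, and the theorem is stated and proved in
Section~\ref{sec:Poisson}. Appendix~\ref{app} compares two descriptions of the
norms.

\subsubsection*{Notation}
Throughout, $1<p<\infty$, $\N=\{1,2,\dots\}$, and $\N_0=\N\cup\{0\}$. Functions
are complex-valued and derivatives are distributional. The norm of $u$ in $E$ is
written $\nrm{u}{E}$, and $B(a,r)$ is the open disc with centre $a$ and radius
$r$. By $A\lesssim B$ we mean $A\le CB$ with $C$ depending only on
$\kappa,p,\gamma,\Theta,\theta$ and on fixed cut-off functions; $A\sim B$ means
$A\lesssim B\lesssim A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The spaces \texorpdfstring{$H^\gamma_{p,\Theta,\theta}(\D)$}{H}}

Let $\rD(x):=\operatorname{dist}(x,\partial\D)$ and $\ro(x):=|x|$, so that
$\rD\le\ro$. For $\Theta,\theta\in\R$ put
$w_{\Theta,\theta}:=\ro^{\theta-2}(\rD/\ro)^{\Theta-2}$. For $\gamma\in\N_0$ the
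space $H^\gamma_{p,\Theta,\theta}(\D)$ consists of all $u$ whose derivatives up
to order $\gamma$ are locally integrable on $\D$ and satisfy
\begin{equation}\label{eq:norm}
\nrm{u}{H^\gamma_{p,\Theta,\theta}}^p
:=\sum_{|\alpha|\le\gamma}\int_\D\big|\rD^{|\alpha|}D^\alpha u\big|^p\,
w_{\Theta,\theta}\dd x<\infty .
\end{equation}
This is the definition in~\cite{Cio20} and in the introduction of~\cite{CSW};
for its dyadic form see Appendix~\ref{app}. We usually drop $\D$ from the
notation and set $L_{p,\Theta,\theta}:=H^0_{p,\Theta,\theta}$. Directly from the
definition, for $s,b\in\R$,
\begin{equation}\label{eq:shift}
\rD^{sp}\,\ro^{bp}\,w_{\Theta,\theta}=w_{\Theta+sp,\,\theta+(s+b)p}
\qquad\text{and}\qquad w_{\Theta+p,\theta}\le w_{\Theta,\theta}.
\end{equation}

\subsection{Interior regularity}

We recall the classical interior estimate. Let $\gamma\in\N_0$ and
$B_r:=B(0,r)$. If $v\in L_p(B_2)$ and $\Delta v\in W^\gamma_p(B_2)$, then
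$v\in W^{\gamma+2}_p(B_1)$ and
\begin{equation}\label{eq:CZ}
\nrm{v}{W^{\gamma+2}_p(B_1)}\lesssim
\nrm{\Delta v}{W^\gamma_p(B_2)}+\nrm{v}{L_p(B_2)} .
\end{equation}
Indeed, take $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_{3/2}$. The Newtonian
potential of $\chi\Delta v$ is bounded in $W^{\gamma+2}_p(B_2)$ by the
Calder\'on--Zygmund inequality~\cite[Theorem~9.9]{GT}, applied to the
derivatives of $\chi\Delta v$ up to order $\gamma$. It differs from $v$ by a
function that is harmonic on $B_{3/2}$, and all derivatives of such a function
on $B_1$ are controlled by its norm in $L_p(B_{3/2})$.

\begin{lemma}\label{lem:interior}
Let $\gamma\in\N_0$ and $\Theta,\theta\in\R$. If $u\in L_{p,\Theta-p,\theta-p}$
and $f:=\Delta u\in H^\gamma_{p,\Theta+p,\theta+p}$, then
$u\in H^{\gamma+2}_{p,\Theta-p,\theta-p}$ and
\[
\nrm{u}{H^{\gamma+2}_{p,\Theta-p,\theta-p}}\lesssim
\nrm{f}{H^\gamma_{p,\Theta+p,\theta+p}}+\nrm{u}{L_{p,\Theta-p,\theta-p}} .
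\]
\end{lemma}

\begin{proof}
Put $w:=w_{\Theta-p,\theta-p}$. For $a\in\D$ let $Q_a:=B(a,\rD(a)/4)$ and
$Q_a^*:=B(a,\rD(a)/2)$. On $Q_a^*$ the functions $\rD$, $\ro$, and $w$ are
comparable to their values at $a$. Rescaling~\eqref{eq:CZ} therefore gives
\[
\int_{Q_a}\sum_{|\alpha|\le\gamma+2}\big|\rD^{|\alpha|}D^\alpha u\big|^p w\dd x
\lesssim\int_{Q_a^*}\Big(\sum_{|\alpha|\le\gamma}
\big|\rD^{|\alpha|+2}D^\alpha f\big|^p+|u|^p\Big)w\dd x .
\]
We integrate this over $a\in\D$ against $\rD(a)^{-2}\dd a$. For fixed $x\in\D$,
\[
B(x,\rD(x)/5)\subset\{a:x\in Q_a\}\subset\{a:x\in Q_a^*\}\subset B(x,\rD(x)),
\]
and $\rD(a)\sim\rD(x)$ whenever $x\in Q_a^*$. So the two sets in the middle have
measure $\sim1$ with respect to $\rD(a)^{-2}\dd a$. The claim follows from
Tonelli's theorem and $\rD^{2p}w=w_{\Theta+p,\theta+p}$.
\end{proof}

\subsection{Passage to a strip}

Let $S:=\{z=t+iy:\ t\in\R,\ 0<y<\pi\}$ and $\delta=\delta(y):=\min\{y,\pi-y\}$.
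The function $\Phi(z):=e^{\kappa z/\pi}$ maps $S$ conformally onto $\D$. Since
$\rD(re^{i\phi})=r\sin(\min\{\phi,\kappa-\phi,\pi/2\})$, we have
\[
\ro\circ\Phi=e^{\kappa t/\pi}\sim|\Phi'|\qquad\text{and}\qquad
\rD\circ\Phi\sim|\Phi'|\,\delta .
\]
Given $\Theta,\theta\in\R$, set
\begin{equation}\label{eq:param}
\sigma:=\frac{p+1-\Theta}{p},\qquad
\beta:=\frac{\kappa}{\pi}\cdot\frac{\theta-p}{p},\qquad
\mathrm d\mu:=\frac{\mathrm dt\dd y}{\delta(y)},
\end{equation}
and let $X$ be the space of measurable functions $U$ on $S$ with
\[
\nrm{U}{X}:=\nrm{e^{\beta t}\delta^{-\sigma}U}{L_p(S,\mu)}<\infty .
\]
With $U:=u\circ\Phi$ and $F:=|\Phi'|^2\,(f\circ\Phi)$, the equation $\Delta u=f$
on $\D$ is equivalent to $\Delta U=F$ on $S$. Moreover,
$(w_{\Theta-p,\theta-p}\circ\Phi)\,|\Phi'|^2\sim
e^{p\beta t}\delta^{-p\sigma-1}$, so a change of variables yields
\begin{equation}\label{eq:transfer}
\begin{aligned}
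\nrm{U}{X}&\sim\nrm{u}{L_{p,\Theta-p,\theta-p}},\\
\nrm{\delta\nabla U}{X}&\sim\nrm{\rD\nabla u}{L_{p,\Theta-p,\theta-p}},\\
\nrm{\delta^2F}{X}&\sim\nrm{\rD^2f}{L_{p,\Theta-p,\theta-p}}
=\nrm{f}{L_{p,\Theta+p,\theta+p}} .
\end{aligned}
\end{equation}

\section{The Green function of the strip}\label{sec:Green}

In this section $0<\sigma<1$ and $\beta\in\R\setminus\{\pm1,\pm2,\dots\}$. For
$z=t+iy$ and $z'=t'+iy'$ in $S$ we write $\tau:=t-t'$. The Green function of $S$
is
\begin{equation}\label{eq:G}
G(z,z'):=\frac1{2\pi}\log\bigg|\frac{e^z-e^{\overline{z'}}}{e^z-e^{z'}}\bigg|
=\frac1\pi\sum_{n=1}^\infty e^{-n|\tau|}\,\frac{\sin(ny)\sin(ny')}{n},
\end{equation}
where the series, valid for $\tau\ne0$, results from
$\log|1-qe^{is}|=-\sum_n q^n\cos(ns)/n$ with $q=e^{-|\tau|}$ and $s=y\pm y'$.
Note that $G>0$, because $e^z$ and $e^{z'}$ lie in the upper half plane. We
adapt $G$ to the weight $e^{\beta t}$ by setting
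\[
G_\beta(z,z'):=G(z,z')-\frac1\pi\sum_{1\le n<|\beta|}
e^{-n\operatorname{sgn}(\beta)\tau}\,\frac{\sin(ny)\sin(ny')}{n}.
\]
Both kernels depend only on $\tau$, $y$, and $y'$.

\begin{lemma}\label{lem:kernel}
For all $y,y'\in(0,\pi)$,
\[
\int_\R e^{\beta\tau}\,|G_\beta|\dd\tau\lesssim m:=\min\{\delta(y),\delta(y')\}.
\]
\end{lemma}

\begin{proof}
Replacing $\tau$ by $-\tau$ if necessary, we may assume $\beta\ge0$. Since
$|\sin(ny)|\le\min\{1,n\delta(y)\}$, we have $|\sin(ny)\sin(ny')|/n\le m$.

\emph{Step 1: $|\tau|\le1$.} Here $e^{\beta\tau}|G_\beta|\lesssim G+m$.
Integrating~\eqref{eq:G} term by term, we get
\[
\int_\R G\dd\tau=\frac2\pi\sum_{n=1}^\infty\frac{\sin(ny)\sin(ny')}{n^2}
=\frac{\min\{y,y'\}\,(\pi-\max\{y,y'\})}{\pi}\le m .
\]
The second equality is the sine expansion in $y$ of the piecewise linear
function on its right.

\emph{Step 2: $|\tau|>1$.} The coefficient of $\sin(ny)\sin(ny')/(\pi n)$ in
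$G_\beta$ is $e^{-n|\tau|}$ if $n>\beta$. If $n<\beta$, it is
$e^{-n|\tau|}-e^{-n\tau}$, which vanishes for $\tau>0$ and has modulus at most
$e^{n|\tau|}$ for $\tau<0$. In either case, its product with $e^{\beta\tau}$ has
modulus at most $e^{-|n-\beta||\tau|}$. As $\beta\notin\N$,
\[
\int_{|\tau|>1}e^{\beta\tau}\,|G_\beta|\dd\tau
\le\frac{2m}{\pi}\sum_{n=1}^\infty\frac{e^{-|n-\beta|}}{|n-\beta|}\lesssim m .
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:T}
Let $TF(z):=-\int_SG_\beta(z,z')F(z')\dd t'\dd y'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta^2F\in X$, then the integral converges absolutely almost
everywhere and $\nrm{TF}{X}\lesssim\nrm{\delta^2F}{X}$.
\item $\Delta TF=F$ if $\delta^2F\in X$, and $T\Delta\varphi=\varphi$ if
$\varphi\in C_0^\infty(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $h:=e^{\beta t}\delta^{2-\sigma}|F|$, so that
$\nrm{h}{L_p(S,\mu)}=\nrm{\delta^2F}{X}$. Then
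\begin{equation}\label{eq:K}
e^{\beta t}\delta(y)^{-\sigma}\int_S|G_\beta(z,z')F(z')|\dd t'\dd y'
=\int_SK(z,z')\,h(z')\dd\mu(z')
\end{equation}
with $K:=e^{\beta\tau}|G_\beta|\,\delta(y)^{-\sigma}\delta(y')^{\sigma-1}$. By
Lemma~\ref{lem:kernel},
\[
\int_\R K\dd\tau\lesssim\min\{q^{1-\sigma},q^{-\sigma}\},\qquad
q:=\delta(y)/\delta(y').
\]
Fix one of the variables $y,y'$. On each half of $(0,\pi)$, substituting $q$ for
the other one turns $\mathrm dy'/\delta(y')$, respectively
$\mathrm dy/\delta(y)$, into $\mathrm dq/q$. Hence
\[
\sup_z\int_SK\dd\mu(z')+\sup_{z'}\int_SK\dd\mu(z)
\lesssim\int_0^\infty\min\{q^{1-\sigma},q^{-\sigma}\}\frac{\mathrm dq}{q}
=\frac1{\sigma(1-\sigma)} .
\]
Now Schur's test applies: by H\"older's inequality, the $p$-th power
of~\eqref{eq:K} is $\lesssim\int_SK\,h^p\dd\mu(z')$, and the integral of this
with respect to $\mathrm d\mu(z)$ is $\lesssim\int_Sh^p\dd\mu$.

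(ii) The function $z\mapsto(e^z-e^{\overline{z'}})(z-z')/(e^z-e^{z'})$ is
holomorphic and has no zeros in $S$. Thus $G(z,z')+\frac1{2\pi}\log|z-z'|$ is
harmonic in $z$ and, by symmetry, in $z'$. The terms of $G_\beta-G$ are harmonic
in each variable as well. So $-G_\beta$ is a fundamental solution of $\Delta$ on
$S$ in either variable. For the variable $z'$ this says
$T\Delta\varphi=\varphi$. For the variable $z$ it gives
$\int_STF\,\Delta\varphi=\int_SF\varphi$ for all $\varphi\in C_0^\infty(S)$ by
Fubini's theorem, which applies because~\eqref{eq:K} is locally integrable by
the proof of~(i).
\end{proof}

\section{The Poisson equation in
\texorpdfstring{$H^\gamma_{p,\Theta,\theta}(\D)$}{H}}\label{sec:Poisson}

We can now prove the main theorem. As in~\cite{CSW}, the boundary condition
in~\eqref{eq:Poisson} is encoded in the weight of the solution space.

\begin{theorem}\label{thm:main}
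Let $1<p<\infty$, $1<\Theta<p+1$, $\theta\in\R$, $\gamma\in\N_0$, and
$f\in H^\gamma_{p,\Theta+p,\theta+p}(\D)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{Lifting.} Every $u\in L_{p,\Theta-p,\theta-p}(\D)$ with
$\Delta u=f$ on $\D$ belongs to $H^{\gamma+2}_{p,\Theta-p,\theta-p}(\D)$, and
\[
\nrm{u}{H^{\gamma+2}_{p,\Theta-p,\theta-p}}\lesssim
\nrm{f}{H^\gamma_{p,\Theta+p,\theta+p}}+\nrm{u}{H^1_{p,\Theta,\theta-p}} .
\]
\item \textup{Existence and uniqueness.} Suppose that
\begin{equation}\label{eq:range}
\frac{\theta-p}{p}\notin\Big\{\pm n\frac\pi\kappa:\ n\in\N\Big\}.
\end{equation}
Then there is exactly one $u\in L_{p,\Theta-p,\theta-p}(\D)$ with $\Delta u=f$
on $\D$. It belongs to $H^{\gamma+2}_{p,\Theta-p,\theta-p}(\D)$, and
\[
\nrm{u}{H^{\gamma+2}_{p,\Theta-p,\theta-p}}\lesssim
\nrm{f}{H^\gamma_{p,\Theta+p,\theta+p}} .
\]
\end{enumerate}
The constants are independent of $u$ and $f$.
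\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~4.1]{CSW}. There, part~(i) is
stated under the stronger assumption $u\in H^{\gamma+1}_{p,\Theta-p,\theta-p}$
and with the larger norm of $H^{\gamma+1}_{p,\Theta,\theta-p}$ on the right.
Part~(ii) is stated for $p=2$, with uniqueness in the smaller space
$H^{\gamma+2}_{2,\Theta-2,\theta-2}$.
\end{remark}

We begin with part~(ii), from which part~(i) will be deduced.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
In terms of~\eqref{eq:param}, the assumptions on $\Theta$ and $\theta$ say that
$0<\sigma<1$ and $\beta\notin\{\pm1,\pm2,\dots\}$. Thus
Proposition~\ref{prop:T} is available.

\emph{Step 1: Existence.} Let $F:=|\Phi'|^2(f\circ\Phi)$ and
$u:=(TF)\circ\Phi^{-1}$. By Proposition~\ref{prop:T} and~\eqref{eq:transfer},
$\Delta u=f$ and
$\nrm{u}{L_{p,\Theta-p,\theta-p}}\lesssim\nrm{f}{L_{p,\Theta+p,\theta+p}}$.
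Lemma~\ref{lem:interior} gives the asserted regularity and estimate.

\emph{Step 2: Uniqueness.} Let $u\in L_{p,\Theta-p,\theta-p}$ satisfy
$\Delta u=0$. Then $U:=u\circ\Phi$ is harmonic, hence smooth, and
$U,\,\delta|\nabla U|\in X$ by Lemma~\ref{lem:interior}
and~\eqref{eq:transfer}. Fix $\eta\in C^\infty(\R)$ with $\eta=0$ on
$(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and put
\[
\chi_k(z):=\eta(ky)\,\eta(k(\pi-y))\,\eta(k-t)\,\eta(k+t),\qquad k\in\N.
\]
Then $\chi_k\in C_0^\infty(S)$, we have
$\delta|\nabla\chi_k|+\delta^2|\Delta\chi_k|\lesssim1$ uniformly in $k$, and on
any compact subset of $S$ we have $\chi_k=1$ for large $k$. Since
$\chi_kU=T\Delta(\chi_kU)$, Proposition~\ref{prop:T}(i) and dominated
convergence yield
\[
\nrm{\chi_kU}{X}\lesssim
\nrm{2\delta^2\nabla\chi_k\cdot\nabla U+\delta^2U\Delta\chi_k}{X}
\longrightarrow0\qquad(k\to\infty).
\]
Therefore $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
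By Lemma~\ref{lem:interior} and~\eqref{eq:shift}, we have
$u\in H^{\gamma+2}_{p,\Theta-p,\theta-p}\subset H^1_{p,\Theta,\theta-p}$, and it
only remains to estimate $\nrm{u}{L_{p,\Theta-p,\theta-p}}$. Let
$b:=(\theta-p)/p$ and $v:=\ro^bu$. Then $v\in L_{p,\Theta-p,0}$ and
\[
\Delta v=\ro^b\big(f+2b\,\ro^{-2}\,x\cdot\nabla u+b^2\ro^{-2}u\big).
\]
Using~\eqref{eq:shift} for each of the three terms, we obtain
\begin{align*}
\nrm{\Delta v}{L_{p,\Theta+p,2p}}
&\lesssim\nrm{f}{L_{p,\Theta+p,\theta+p}}
+\nrm{\rD\nabla u}{L_{p,\Theta,\theta-p}}+\nrm{u}{L_{p,\Theta+p,\theta-p}}\\
&\lesssim\nrm{f}{L_{p,\Theta+p,\theta+p}}+\nrm{u}{H^1_{p,\Theta,\theta-p}}
<\infty .
\end{align*}
Condition~\eqref{eq:range} holds when $\theta$ is replaced by $p$. So part~(ii),
with this parameter and $\gamma=0$, applies to $v$ and gives
\[
\nrm{u}{L_{p,\Theta-p,\theta-p}}=\nrm{v}{L_{p,\Theta-p,0}}
\lesssim\nrm{\Delta v}{L_{p,\Theta+p,2p}} .\qedhere
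\]
\end{proof}

\appendix
\section{The dyadic form of the norm}\label{app}

In order to include non-integer $\gamma$, \cite[Definition~3.1]{CSW} describes
$H^\gamma_{p,\Theta,\theta}(\D)$ through the quantity
\begin{equation}\label{eq:dyadic}
\sum_{\nu\in\Z}e^{\nu\theta}\,
\nrm{(\zeta_\nu u)(e^\nu\cdot)}{H^\gamma_{p,\Theta}(\D)}^p .
\end{equation}
Here $\zeta_\nu=\zeta_0(e^{-\nu}\cdot)$ is a smooth resolution of unity with
$\zeta_\nu$ supported in $\{e^{\nu-1}<|x|<e^{\nu+1}\}$, and
$H^\gamma_{p,\Theta}(\D)$ is the space of Krylov and Lototsky. For
$\gamma\in\N_0$ the $p$-th power of its norm is equivalent to
$\sum_{|\alpha|\le\gamma}\int_\D|\rD^{|\alpha|}D^\alpha u|^p\rD^{\Theta-2}\dd x$,
see~\cite[Section~2]{Lot}.

For completeness we check that \eqref{eq:dyadic} and \eqref{eq:norm} are
equivalent for $\gamma\in\N_0$. Since $\rD$ is homogeneous of degree one and
$\ro\sim e^\nu$ on the support of $\zeta_\nu$, a dilation shows that the
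$\nu$-th term of~\eqref{eq:dyadic} is comparable to
$\nrm{\zeta_\nu u}{H^\gamma_{p,\Theta,\theta}}^p$ in the sense
of~\eqref{eq:norm}. Each point lies in at most two of the supports. Hence the
sum of these terms is $\gtrsim\nrm{u}{H^\gamma_{p,\Theta,\theta}}^p$, because
$u=\sum_\nu\zeta_\nu u$. The reverse inequality follows from Leibniz' rule and
the bounds $\rD^{|\alpha|}|D^\alpha\zeta_\nu|\lesssim1$, $|\alpha|\le\gamma$.

\end{document}
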